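\documentclass[11pt,reqno]{amsart}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label={(\arabic*)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\opr[1]{\operatorname{#1}}
\def\Aut{\opr{Aut}}
\def\Syl{\opr{Syl}}
\def\GL{\opr{GL}}
\def\PGL{\opr{PGL}}
\def\PSL{\opr{PSL}}
\def\F{\mathbf{F}}
\def\sm{\smallsetminus}

\begin{document}
\title{Sylow synchronization at the prime $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We prove the synchronization conjecture of Lisi and Sabatini for every finite group with trivial solvable radical whose socle avoids a finite list of simple groups.
    A nontrivial radical is allowed too, subject to a condition at the Mersenne primes only.
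    In an arbitrary finite group we prove the conjecture for the prime $2$ together with all large non-Mersenne primes.
\end{abstract}

\maketitle

Let $G$ be a finite group and choose a Sylow $p$-subgroup $P_p$ for each prime $p$.
Lisi and Sabatini~\cite{LS} conjectured that a single element $x \in G$ makes $P_p \cap P_p^x$ inclusion-minimal in $\{P_p \cap P_p^g : g \in G\}$ for all $p$ at once.
They proved this for large symmetric and alternating groups, building on Diaconis et al.~\cite{7AP} and Eberhard~\cite{Eb}, and Burness and Huang~\cite{BH} proved it for the non-alternating simple groups.
Say that a group has $(*)_p$ if two of its Sylow $p$-subgroups intersect in its largest normal $p$-subgroup $O_p$.
Huang, Lisi, Rizzoli, and Sabatini~\cite{HLRS} recently finished the symmetric and alternating groups, and settled the solvable groups all of whose quotients have $(*)_p$ for all $p$.

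The prime $2$ is a serious obstacle to going further.
Property $(*)_2$ fails for infinitely many almost simple groups, such as $\PSL_n(2).2$ (see \cite{BH2}), and without it there can be several classes of minimal intersections.
The following theorem makes no assumption at $2$, and it allows us to prescribe which minimal intersection we get.

\begin{theorem}
    \label{thm}
    There is an absolute constant $C$ with the following property.
    Let $G$ be a finite group with solvable radical $R$, and let $\pi$ be a set of odd primes such that
    \begin{enumerate}
        \item every quotient of $R$ has $(*)_p$ for every $p \in \pi$;
        \item either every simple factor of the socle of $G/R$ has order greater than $C$, or every prime in $\pi$ is greater than $C$.
    \end{enumerate}
    Let $P_p, Q_p \in \Syl_p(G)$ for $p \in \pi \cup \{2\}$.
    Then for every $y \in G$ there is $x \in G$ such that
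    \[
        P_2 \cap Q_2^x \le P_2 \cap Q_2^y
        \qquad\text{and}\qquad
        P_p \cap Q_p^x = O_p(G) \quad \text{for all } p \in \pi.
    \]
\end{theorem}

By It\^o's theorem~\cite{Ito}, a solvable group has $(*)_p$ if $p$ is odd and not a Mersenne prime, or if the group has odd order.
By Brodkey's theorem~\cite{Bro}, any group with abelian Sylow $p$-subgroups has $(*)_p$.
Taking $Q_p = P_p$, and choosing $y$ so that $P_2 \cap P_2^y$ is minimal, we get the following.

\begin{corollary}
    \label{cor}
    Let $G$ be a finite group with solvable radical $R$.
    \begin{enumerate}
        \item The Lisi--Sabatini conjecture holds in $G$ for the set of primes consisting of $2$ and all non-Mersenne primes greater than $C$.
        \item The full conjecture holds in $G$ if the simple factors of the socle of $G/R$ have order greater than $C$ and the quotients of $R$ have $(*)_p$ for all Mersenne primes $p$.
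    \end{enumerate}
    The condition on $R$ in (2) holds if $R$ is nilpotent, or has odd order, or has abelian Sylow subgroups at the Mersenne primes.
    In particular the conjecture holds for all but finitely many almost simple groups.
\end{corollary}

Theorem~\ref{thm} also contains the result of \cite{HLRS} for solvable groups.
It falls short of the whole conjecture in two ways, described in Remark~\ref{rem}.
The proof uses the classification of finite simple groups.

As in \cite{HLRS}, we construct $x$ by descending a normal series.
An intersection that is minimal in a quotient need not lie above one that is minimal in $G$, so the prime $2$ cannot be treated greedily.
Instead we use the next lemma to turn $y$ into a list of targets, one for each factor of the series.
It is a version for group actions of M.~Hall's factorization of Sylow numbers~\cite{Hall}.

\begin{lemma}
    \label{fibre}
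    Let $N \trianglelefteq G$, let $P, Q \in \Syl_p(G)$, and let $P$ act by conjugation on the set $\Omega$ of right cosets of $P \cap N$ in $N$.
    Let $x \in G$ and $H = P \cap Q^x N$.
    Then there is $m \in N$ such that, for all $n \in N$, the group $P \cap Q^{xn}$ is the stabilizer in $H$ of the point $(P \cap N)mn \in \Omega$.
\end{lemma}
\begin{proof}
    Both $H$ and $Q^x \cap HN$ are Sylow $p$-subgroups of $HN$, so $Q^x \cap HN = H^m$ for some $m \in N$.
    Since $P \cap Q^{xn} \le H$, it follows that $P \cap Q^{xn} = H \cap H^{mn}$.
    For $g \in N$, an element $h \in H$ lies in $H^g$ if and only if $ghg^{-1}h^{-1} \in H \cap N = P \cap N$, which says that $h$ fixes $(P \cap N)g$.
\end{proof}

To stop a $2$-group from permuting the summands of a module we use a list version of the familiar fact that three colours suffice to break its symmetry (compare \cite{Dol}).
Suppose $S$ acts on a disjoint union $\bigsqcup_{j \in J} \Omega_j$, permuting the parts, and hence acts on $\prod_j \Omega_j$.
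Call a point of the product \emph{rigid} if its stabilizer fixes every $j \in J$.

\begin{lemma}
    \label{three}
    Suppose $S$ is a $2$-group and each $X_j \subseteq \Omega_j$ meets at least three $S$-orbits.
    \begin{enumerate}
        \item The rigid points of $\prod_j X_j$ meet at least three $S$-orbits.
        \item For any $j \in J$ and $a, a' \in X_j$, there are two rigid points of $\prod_j X_j$ that have $j$th coordinates $a$ and $a'$ and agree elsewhere.
    \end{enumerate}
\end{lemma}
\begin{proof}
    We use induction on $|J|$, the case $|J| = 1$ being trivial.
    There is a partition of $J$ into nonempty sets $J_1, J_2$ which $S$ preserves, possibly swapping the parts.
    Apply induction to the stabilizer of $J_1$ acting on each part.
    If $S$ fixes both parts then any pair $(u_1, u_2)$ of rigid points is rigid, and we are done.
    Otherwise such a pair is rigid provided that $u_1$ and $u_2$ lie in different $S$-orbits.
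    At least three orbits are available for each $u_i$, which gives at least three unordered pairs of distinct orbits, proving (1).
    For (2), say with $j \in J_1$, choose $u_1, u_1'$ by induction and then choose $u_2$ outside both of their orbits.
\end{proof}

The abelian factors of odd order lead to the following problem.
Let $V$ be a finite vector space over $\F_q$, where $q$ is an odd prime.
Let $F \le \GL(V)$ be nilpotent of order prime to $2q$, with Sylow subgroups $F_p$, and let $S \le \GL(V)$ be a $2$-group normalizing $F$.
Given vectors $\omega$ and $t_p$ in $V$, call $v \in V$ \emph{admissible} if
\[
    C_S(v) \le C_S(\omega) \qquad\text{and}\qquad C_{F_p}(v + t_p) = 1 \quad \text{for all } p.
\]
Call a set $X \subseteq V$ \emph{ample} if it meets at least three $S$-orbits and $X + t_p$ meets at least two $F_p$-orbits for each $p$ dividing $|F|$.
If $V$ is a homogeneous $F$-module and $F$ is cyclic then $F$ spans a field $K$, and we call $V$ \emph{small} if $|K| \in \{25, 81\}$.
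In that case $|F|$ is $3$ or $5$, respectively.

We will use the fact that a $p$-group acting faithfully on a finite vector space of characteristic other than $p$ has a base of size two (see \cite{Pas}, or more generally \cite{HP}).

\begin{lemma}
    \label{key-lemma}
    Suppose $F \ne 1$ and $V$ is a homogeneous $F$-module.
    If $V$ is not small, or if $S$ centralizes $F$, then the set of admissible vectors is ample.
\end{lemma}
\begin{proof}
    We use induction on $\dim V$, and we may assume $\omega \ne 0$.

    \emph{Case 1: $F$ is cyclic.}
    Now $V$ is a $K$-space on which $S$ acts semilinearly.
    Let $k = |K|$ and let $D \in \Syl_2(K^\times)$.
    Let $\Sigma = 1$ if $S$ centralizes $F$, and otherwise let $\Sigma \in \Syl_2(\Aut K)$.
    Identify the line $K\omega$ with $K$ in such a way that its stabilizer in $S$ acts as a subgroup of $\Gamma = D \rtimes \Sigma$.
    If $v \in K\omega$ lies in a regular $\Gamma$-orbit then $C_S(v)$ fixes the line pointwise, so $v$ is admissible unless $v = -t_p$ for some $p$ dividing $|F|$.
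    This excludes at most $(k-1)/6$ points.
    Points of the line in different $\Gamma$-orbits are in different $S$-orbits.

    We claim that $\Gamma$ has at least three regular orbits, and that they cover at least $2(k-1)/3$ points.
    They correspond to the regular orbits of $\Sigma$ on $K^\times/D$, so the claim is clear if $\Sigma = 1$.
    Otherwise write $k = u^2$, and let $\alpha$ and $\beta$ be the odd parts of $u-1$ and $u+1$.
    Since $F$ spans $K$ we have $\beta \ge 3$.
    There are $\alpha(\beta-1)/|\Sigma|$ regular orbits, covering a proportion $1 - 1/\beta$ of $K^\times$.
    If $u \equiv 3 \pmod 4$ then $|\Sigma| = 2$ and $u \ge 11$, so there are at least $(u-1)/2 \ge 5$ of them.
    If $u \equiv 1 \pmod 4$ there are at least $(u-1)/(2|\Sigma|)$, which is at least $3$ because $u \ge 3^{|\Sigma|/2}$ and $u \ne 5, 9$.

    Hence any two $\Gamma$-orbits miss at least $2(k-1)/9 > (k-1)/6$ regular points, so the admissible vectors meet three $S$-orbits.
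    If $\Sigma = 1$ there are at least $5(k-1)/6$ admissible vectors while $|F_p| \le (k-1)/2$.
    If $\Sigma \ne 1$ there are at least $(k-1)/2$ while $|F_p| \le (k-1)/8$.
    Thus the admissible set is ample.

    \emph{Case 2: $F$ is not cyclic, but its $S$-invariant normal abelian subgroups are cyclic.}
    By P.~Hall's theorem \cite[Theorem~5.4.9]{Gor}, $F$ is the central product of the cyclic group $Z = Z(F)$ and extraspecial groups of prime exponent.
    Write $|F:Z| = e^2$, let $K$ be the field spanned by $Z$, and let $k = |K|$.
    Then $e \ge 3$ is odd, $k \equiv 1 \pmod{2p}$ for every prime $p \mid e$, and $V = U \otimes_K M$, where $U$ is an absolutely irreducible $KF$-module of dimension $e$ and $F$ acts trivially on $M$.
    The group $C_S(F)$ acts only on $M$, and $\bar S = S / C_S(F)$ acts on $U$ by projective semilinear maps.

    Let $c = \min(2, \dim M)$, and choose independent vectors $m_1, \dots, m_c \in M$ forming a base for $C_S(F)$.
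    Let $v = \sum_i u_i \otimes m_i$, where the $u_i \in U$ are independent uniformly random vectors.
    The span $\langle u_i \rangle$ depends only on $v$, and it does so $S$-equivariantly.
    So $C_S(v) = 1$ if this span has dimension $c$ and lies in a regular $\bar S$-orbit.

    A noncentral element of $F$ of order $p$ has $p$ eigenspaces on $U$, each of dimension $e/p$.
    Let $a \in \bar S$ be an involution.
    If $a$ is $K$-linear then it inverts such an element, so (as $e$ is odd) it lifts to an involution whose eigenspaces have dimension at most $2e/3$.
    If not then it fixes at most $(k^{e/2}-1)/(k^{1/2}-1)$ one-dimensional subspaces, and $k \ge 25$.
    Either way it fixes a proportion at most $\frac65 k^{-e/3}$ of the $1$-spaces.
    When $e = 3$ the same bound holds for $2$-spaces, by duality.
    When $e \ge 5$ it holds for $2$-spaces after adding $k^{2-e}$, since a $1$-space not fixed by $a$ lies in at most one fixed $2$-space.
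    In all cases $a$ fixes a proportion at most $\frac54 k^{-e/3}$ of the $c$-spaces.

    The $u_i$ are linearly dependent with probability at most $2k^{1-e}$.
    The group $F$ has fewer than $k$ central and $\frac32 e^2$ noncentral subgroups of prime order.
    Let $\iota$ be the number of involutions in $\bar S$.
    Then, except with probability at most
    \begin{equation}
        \label{eq:bad}
        3k^{1-e} + \tfrac32 e^2 k^{-2e/3} + \tfrac54 \iota k^{-e/3},
    \end{equation}
    the vector $v$ is admissible and $\langle u_i \rangle$ has dimension $c$.

    The linear part $\bar S_1$ of $\bar S$ embeds in the product of the symplectic groups of the Sylow subgroups of $F/Z$, and $\bar S/\bar S_1$ embeds in $\Aut K$.
    Hence $|\bar S_1| \le e^3$.
    If $e = 9$ then $|\bar S_1| \le 128$, and if $e$ is prime then $\bar S_1$ has order at most $2(e+1)$ and at most one involution.
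    There are at most $|\bar S_1|$ nonlinear involutions, and none unless $k$ is a square.
    Thus we have the following bounds.
    \[
        \begin{array}{l|ccccc}
            e & 3 & 3 & \text{prime} \ge 5 & 9 & \ge 15 \\
            k & \text{nonsquare} & \ge 25 & \ge 2e+1 & \ge 7 & \ge 7 \\ \hline
            \iota \le & 1 & 9 & 2e+3 & 128 \ (256 \text{ if } k \ge 25) & 2e^3 \\
            \eqref{eq:bad} \le & 0.52 & 0.48 & 0.32 & 0.47 & 0.51
        \end{array}
    \]
    Two $\bar S$-orbits cover a proportion at most $2|\bar S|(k-1)/(k^e-1) \le 16/57$ of the $c$-spaces, the worst case being $(e,k) = (3,7)$.
    Also $v + t_p$ lies in a given $F_p$-orbit with probability at most $e^2 k^{1-e} \le 9/49$.
    Both numbers are less than $1 - 0.52$, so the admissible set is ample.

    \emph{Case 3: $F$ has a noncyclic $S$-invariant normal abelian subgroup.}
    There is more than one homogeneous component for this subgroup, and $F$ permutes the components transitively.
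    Group them into summands $V_j$ $(j \in J)$, with $|J| > 1$, so that $FS$ acts primitively on $J$.
    Since $F$ is nilpotent, it acts on $J$ as a regular elementary abelian $r$-group for some odd prime $r$.
    Let $E \le F$ be the kernel of this action.
    Each $V_j$ is a homogeneous $E$-module on which $Z(F) \le E$ acts faithfully.
    Since $|J|$ is odd, $S$ fixes some index, which we call $0$.
    Write $\omega_j$ and $t_{p,j}$ for components in $V_j$.

    If the $V_j$ are not small, put $S^* = S$.
    By induction the set $X_j \subseteq V_j$ of vectors admissible for the actions of $E$ and of the stabilizer of $j$ in $S^*$ is ample.

    If the $V_j$ are small, then $F$ is an $r$-group and $E$ acts on each $V_j$ as $Z(F)$ does.
    Put $S^* = C_S(Z(F))$ and define $X_j$ as before for $j \ne 0$.
    These sets are ample by Case~1.
    Assuming $\omega_0 \ne 0$ as we may, identify $K\omega_0$ with $K$ as in Case~1, and let $X_0$ be a nontrivial coset of $D$ in $K^\times$ with the point $-t_{r,0}$ removed.
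    Since $\Aut K$ acts semiregularly on the nontrivial cosets of $D$, an element of $S$ taking a point of $X_0$ into $X_0$ must lie in $S^*$.
    Moreover $X_0 + t_{r,0}$ meets two $E$-orbits, because $|X_0| \ge |D| - 1 > r$.

    In either situation, use Lemma~\ref{three} to choose $(v_j)_{j \ne 0} \in \prod_{j \ne 0} X_j$ rigid for $S^*$.
    Call the $F_r$-orbit of $v_j + t_{r,j}$ the \emph{colour} of $j$.
    Fix two candidates for $v_0$ in $X_0$ with different colours.
    For at least one of them, the multiplicities of the colours on $J$ are not all divisible by $r$.
    Call such a candidate \emph{successful}.
    Then no element of $F_r \sm E$ fixes $v + t_r$, where $v = \sum_j v_j$.
    Also $C_S(v)$ lies in $S^*$ and fixes every $j$, and hence every $\omega_j$.
    Thus $v$ is admissible.

    By Lemma~\ref{three}(1) these vectors $v$ meet three $S^*$-orbits, and hence three $S$-orbits.
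    For $p \ne r$ the group $F_p$ fixes every $j$, so Lemma~\ref{three}(2) provides two $F_p$-orbits.
    For $p = r$, use Lemma~\ref{three}(2) to get two rigid choices whose colourings differ at exactly one index, and let $\mu \ne \mu'$ be their multisets of colours.
    Suppose all their successful completions give the same multiset.
    Then each choice has exactly one successful candidate, and these have colours $\gamma, \gamma'$ with $\mu + \gamma = \mu' + \gamma'$.
    So $\gamma \ne \gamma'$, and the unsuccessful completions $\mu + \gamma'$ and $\mu' + \gamma$ both vanish modulo $r$.
    Their difference is $2(\gamma' - \gamma)$, which is impossible as $r$ is odd.
    We therefore get two different multisets, and so two $F_r$-orbits.
\end{proof}

Small modules are genuine exceptions, since a Sylow $2$-subgroup of $\Gamma\mathrm{L}_1(25)$ or $\Gamma\mathrm{L}_1(81)$ has only one regular orbit.
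For them we borrow some help from the action of $S$ on $F$.

\begin{lemma}
    \label{linear}
    Suppose the homogeneous components $V_j$ of the $F$-module $V$ are permuted transitively by $N_{\GL(V)}(F)$.
    \begin{enumerate}
        \item If the $V_j$ are not small then there is an admissible vector.
        \item If the $V_j$ are small and $C_S(b) = C_S(F)$ for some $b \in F$, then there is an admissible vector $v$ with $C_S(v) \le C_S(F)$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    \emph{(1)}
    If $F = 1$ take $v = \omega$.
    Otherwise apply Lemma~\ref{key-lemma} to each $V_j$, and use Lemma~\ref{three} to choose a rigid sum of admissible components.

    \emph{(2)}
    Here $F$ is an elementary abelian $r$-group acting on each $V_j$ by scalars from a field $K_j$.
    We may assume every $\omega_j \ne 0$, since it suffices to make $C_S(v)$ fix each $\omega_j$.
    The $F$-orbits on $\bigsqcup_j (V_j \sm \{0\})$ have odd size, so the stabilizer in $S$ of such an orbit fixes one of its points.
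    Hence these orbits have an $S$-invariant set $\mathcal T$ of representatives.
    The line $K_j\omega_j$ contains at least eight of the orbits, so we can choose $u_j \in \mathcal T \cap K_j \omega_j$ with $u_j^b + t_{r,j} \ne 0$.
    Let $v = \sum_j u_j^b$, so that $C_F(v + t_r) = 1$.

    Suppose $s \in S$ fixes $v$ and maps $V_i$ to $V_j$.
    Then $(u_i^s)^{b^s} = u_j^b$.
    Both $u_i^s$ and $u_j$ lie in $\mathcal T$, so they are equal, and therefore $b^s$ and $b$ agree on $V_j$.
    This holds for every $j$, so $s \in C_S(b) = C_S(F)$.
    It follows that $s$ acts $K_j$-linearly on each $V_j$, and so it fixes each $\omega_j$.
\end{proof}

We turn to the socle of $G/R$.
Here the groups belonging to different primes can permute the simple factors in unrelated ways, and we control them all with the local lemma.

\begin{lemma}
    \label{local}
    Let $(x_j)_{j \in J}$ be finitely many independent random variables.
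    For each $p$ in some set of primes, let $H_p$ be a $p$-group acting on $J$, and give each $j$ a $p$-colour depending only on $x_j$.
    Suppose no $p$-colour is taken at any $j$ with probability greater than $\epsilon_p$, where $\epsilon_p = 1/50$, or $\epsilon_p = 1/4$ and $p \ge 47$.
    Then with positive probability, for every $p$, each element of $H_p$ preserving the $p$-colouring acts trivially on $J$.
\end{lemma}
\begin{proof}
    The hypothesis gives $p \epsilon_p^{p-1} \le 0.28^p$.
    We may assume $H_p$ is a Sylow subgroup of $\opr{Sym}(J)$, acting on a forest of complete $p$-ary trees with leaf set $J$ by rotating the branches at each vertex.
    For an internal vertex $w$ with $n$ leaves below it, let $A_w$ be the event that some element of $H_p$ fixes $w$, rotates its branches nontrivially, and preserves the colouring below $w$.
    It suffices to avoid all these events.
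    Given the colouring of one branch, $A_w$ allows at most $p^{(n/p-1)/(p-1)}$ colourings of each of the other $p-1$ branches.
    Therefore
    \[
        \Pr(A_w) \le (p \epsilon_p^{p-1})^{n/p} \le 0.28^n \le 2^{-n} \prod_{m \ge 2} (1 - 2^{-m})^n.
    \]
    For each $m \ge 2$, a given $j$ lies below at most one vertex with $m$ leaves in all the forests together.
    So the Lov\'asz local lemma \cite[Lemma~5.1.1]{AS} applies, with weight $2^{-n}$ for $A_w$.
\end{proof}

Let $T$ be a nonabelian simple group.
For each prime $p$ fix $\hat P_p \in \Syl_p(\Aut T)$ and $m_p \in T$.
The \emph{$p$-position} of $x \in T$ is the coset $(\hat P_p \cap T) m_p x$, and its \emph{$p$-colour} is the orbit of this coset under conjugation by $\hat P_p$.
Call $x$ \emph{$p$-regular} if this orbit is regular, that is, if $\hat P_p \cap \hat P_p^{m_p x} = 1$.
The estimates in the next proof follow the method of Liebeck and Shalev~\cite{LSh}, which was applied to Sylow subgroups in \cite{BH, BH2}.
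Alternative (II) covers the large groups for which $2$-regular elements are scarce or absent.

\begin{lemma}
    \label{simple}
    If $|T|$ is sufficiently large then one of the following holds, the alternative depending only on $T$.
    \begin{enumerate}[label=(\Roman*)]
        \item There is a random element of $T$ that is always $p$-regular, and takes each $p$-colour with probability at most $1/50$, for all $p$.
        \item For any prescribed $2$-position, there is a random element of $T$ with that $2$-position which has the properties in (I) for all odd $p$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    By conditioning, it is enough to find a random element that has the required regularity with probability at least $1/4$ and takes each regular colour with probability $o(1)$, uniformly in $p$.
    Note that a $p$-colour is shared by at most $|\hat P_p|^2$ elements.

    \emph{Alternating groups.}
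    Let $x \in A_n$ be uniformly random.
    By Eberhard's theorem~\cite{Eb}, $x$ is $2$-regular with probability $e^{-1/2} + O(1/n)$.
    (Restricting to even $x$ makes no difference, as $\hat P_2$ contains an odd permutation.)
    By \cite[Proposition~4.1]{LS}, it fails to be $p$-regular with probability $O(1/n)$ for each odd $p$, and there are $o(n)$ relevant primes.
    Since $|\hat P_p| \le 2^n$, alternative (I) holds.

    Now let $T$ be of Lie type over $\F_q$ in characteristic $r$.
    Let $\ell$ be the rank of the algebraic group, halved for the Suzuki and Ree groups.
    We use the descriptions of automorphisms and their centralizers in \cite[Chapters~2 and~4]{GLS}.
    There are $O(\ell^2 \log q)$ primes dividing $|{\Aut T}|$.
    For $p \ne r$ the order formulae give $|\hat P_p| = q^{O(\ell)}$, and $|\hat P_p| = O(q^\ell \log q)$ if $\ell$ is bounded.

    Write $\hat P_r = U \rtimes \Phi$, where $U \in \Syl_r(T)$ and $\Phi$ is an $r$-group of field and graph automorphisms normalizing a Cartan subgroup $H \le N_T(U)$.
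    The group $U$ acts semiregularly on the cosets of $U$ in the big Bruhat cell, and the set of its orbits is $\Phi$-isomorphic to $H$.
    So the regular $r$-colours in the big cell correspond to the regular orbits of $\Phi$ on $H$.

    \emph{Large rank.}
    Let $T$ be classical with natural module $W$ of dimension $n$, and let $n \to \infty$ with $q$ arbitrary.
    Let $a \in \Aut T$ have prime order $p \ne r$.
    If $a \in \PGL(W)$, let $\nu(a)$ be the codimension of the largest eigenspace of a lift of $a$ over the algebraic closure.
    Otherwise let $\nu(a) = n$.
    There is an absolute constant $0 < c < 1$ such that
    \begin{equation}
        \label{eq:rpart}
        |a^T|_r \ge q^{cn\nu(a)}.
    \end{equation}
    Indeed, if $a \in \PGL(W)$ then its class in the algebraic group has dimension $d \gg n\nu(a)$ (see \cite[Lemma~3.4]{LSh}), and its connected centralizer is reductive of rank at least $\ell - 1$, so $|a^T|_r \ge q^{(d-1)/2}$.
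    Otherwise $C_T(a)$ is a group over a proper subfield, or is of symplectic or orthogonal type in a linear or unitary group, or is a twisted group over a subfield, and \eqref{eq:rpart} is immediate.

    Next we count the elements $a \in \hat P_p$ of order $p$ with $\nu(a) = s < n/2$.
    Let $\tilde P$ be the Sylow $p$-subgroup of the preimage of $\hat P_p \cap \PGL(W)$ in $\GL(W)$.
    Such an $a$ lifts to an element of $\tilde P$ of order $p$ whose fixed space has codimension $s$.
    It follows that $p$ divides $q^{2i} - 1$ for some $i \le s$, so $\tilde P$ has exponent at most $nq^{4s}$.
    Over the algebraic closure $\tilde P$ is monomial, and the lift fixes all but at most $2s$ basis vectors.
    Hence there are at most $(n^3 q^{4s})^{2s}$ such elements.

    Let $x$ be uniformly random in an arbitrary right coset of an arbitrary Sylow $r$-subgroup of $T$.
    It fails to be $p$-regular only if $a^{m_p x} = b$ for some $a, b \in \hat P_p$ of order $p$.
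    For given $a, b$ this has probability at most $1/|a^T|_r$.
    By \eqref{eq:rpart}, the probability that $x$ fails for some $p \ne r$ is at most
    \[
        O(n^2 \log q) \Bigg( \sum_{1 \le s \le cn/32} \big(n^{12} q^{16s - cn}\big)^s + q^{O(n) - c^2n^2/32} \Bigg) = o(1).
    \]
    Each $p$-colour with $p \ne r$ has probability at most $|\hat P_p|^2/|U| = o(1)$.

    If $r = 2$, the elements with a given $2$-position form such a coset, so (II) holds.
    If $r$ is odd, take $x$ uniformly from the set of $r$-regular elements, which is a union of right cosets of $U^{m_r}$.
    Now $\Phi$ is cyclic and acts faithfully on $H$, so there are at least $|H|/(2|\Phi|) \to \infty$ regular $r$-colours.
    They are equally likely, so (I) holds.

    \emph{Bounded rank.}
    We may now assume that $\ell$ is bounded and $q \to \infty$.
    Let $x \in T$ be uniformly random.
    Every colour has probability at most $|\hat P_p|^2/|T| = o(1)$.
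    The big cell has density $1 - O(1/q)$.
    The group $\Phi$ has boundedly many subgroups of order $r$, and each centralizes a subgroup of $H$ of index $\gg q^{1/2}$.
    So $x$ is $r$-regular with probability $1 - o(1)$.
    For $p \ne r$, the probability that $x$ is not $p$-regular is at most
    \begin{equation}
        \label{eq:fpr}
        \sum_{Y \le \hat P_p,\ |Y| = p} \frac{\#\{Y' \in Y^T : Y' \le \hat P_p\}}{|Y^T|}.
    \end{equation}
    Elements whose $T$-classes have size $\gg q^{2\ell + 1/2}$ contribute $O(q^{-1/2} \log^2 q)$ to \eqref{eq:fpr}.

    Suppose $T \ne \PSL_2(q)$.
    The only other elements of order $p$ are the following.
    \begin{enumerate}[label=(\alph*)]
        \item Elements with $\nu = 1$ in a linear, unitary, or orthogonal group. Here we also regard $\opr{PSp}_4(q)$ and $\PSL_4^\pm(q)$ as orthogonal groups, and include images under triality.
        \item Involutory field and graph-field automorphisms of $\PSL_3(q)$.
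    \end{enumerate}
    The subgroups they generate have $\gg q^4$ conjugates, and we claim that $\hat P_p$ contains $O(q)$ of them.
    In case (a) use the monomial group $\tilde P$.
    There are at most $n$ diagonal subgroups of this type.
    A nondiagonal one must have order $2$ and swap two basis lines, and there are $O(q)$ of these because $\tilde P$ then has exponent $O(q)$.
    In case (b), $q$ is a square, so $|\PGL_3(q)|_2 = O(q)$.
    Thus the sum of \eqref{eq:fpr} over all $p \ne r$ is $o(1)$, and (I) holds.

    Suppose $T = \PSL_2(q)$ and $q$ is not a Fermat or Mersenne prime.
    For odd $p \ne r$ the group $\hat P_p$ is metacyclic, so it has $O(\log q)$ subgroups of order $p$, each with $\gg q^2$ conjugates.
    If $q$ is odd and large then $\hat P_2 \cap \PGL_2(q)$ is dihedral of order at most $2(q+1)/3$, so its involutions contribute at most $2/9 + o(1)$ to \eqref{eq:fpr}.
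    Involutory field automorphisms exist only if $q$ is a square.
    Then $\hat P_2$ contains $O(q^{1/2})$ of them, and their classes have size $\gg q^{3/2}$.
    Again (I) holds.

    Finally, suppose $T = \PSL_2(q)$ and $q = 2^h \pm 1$ is prime.
    Let $x$ be uniformly random among the elements with a given $2$-position.
    These form two cosets of a torus of order $2^{h-1}$.
    Let $p$ be an odd prime dividing $|T|$, and choose a basis over the algebraic closure in which $\hat P_p$ is diagonal (if $p \ne q$) or upper unitriangular (if $p = q$).
    On each of the two cosets, $m_p x$ is represented by a matrix
    \[
        z = A \opr{diag}(\lambda, \lambda^{-1}) B,
    \]
    where $A, B$ are fixed matrices of determinant $1$ and $\lambda$ is a random $2^h$th root of unity.

    If $p \ne q$ then no entry of $A$ or $B$ vanishes, because a split and a nonsplit torus have no common eigenline.
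    Hence $z_{11}z_{22}$ is a nonconstant Laurent polynomial in $\lambda$, taking each value at most four times.
    It is constant on $p$-colours, and $x$ is $p$-regular unless its value is $0$ or $1$.
    If $p = q$ then $z_{21}^2$ is constant on $p$-colours, and $x$ is $p$-regular unless $z_{21} = 0$.
    On each coset $z_{21}^2$ either vanishes identically or takes each value at most four times.
    It cannot vanish on both, as a Sylow $2$-subgroup of $T$ lies in no Borel subgroup.
    So $x$ is $p$-regular for all odd $p$ with probability at least $1/2 - o(1)$, and each regular colour has probability $O(1/q)$.
    Thus (II) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
    Choose $C \ge 47$ so that Lemma~\ref{simple} applies whenever $|T| > C$.
    Take a normal series
    \[
        G = N_0 \ge N_1 \ge N_2 = R > N_3 > \cdots > N_k = 1,
    \]
    where $N_1/R$ is the socle of $G/R$ and $V_i = N_{i-1}/N_i$ is a chief factor for $i \ge 3$.
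    Write $P = P_2$, and let $H_{p,i}(x) = P_p \cap Q_p^x N_i$, which depends only on $xN_i$.
    Let $\Omega_i$ be the $P$-set of Lemma~\ref{fibre} for the normal subgroup $N_{i-1}/N_i$ of $G/N_i$.
    For $i \ge 3$ this is $V_i$ if $|V_i|$ is odd, and a point otherwise.
    Applying that lemma to $y$ at each step gives points $\omega_i \in \Omega_i$ with
    \begin{equation}
        \label{eq:targets}
        H_{2,i}(y) = C_P(\omega_1) \cap \cdots \cap C_P(\omega_i) \qquad (1 \le i \le k).
    \end{equation}

    Some of these targets must be changed.
    For $i \ge 3$, let $F^{(i)}$ be the image in $\GL(V_i)$ of the product of the groups $O_p(G/N_{i-1})$, over the primes $p \in \pi$ not dividing $|V_i|$.
    Call $i$ \emph{exceptional} if $|V_i|$ is odd and the homogeneous components of $V_i$ for $F^{(i)}$ are small.
    In that case $F^{(i)}$ is elementary abelian of odd order.
    By the Jordan--H\"older theorem, each of its composition factors as a $G$-module is isomorphic to some $V_j$ with $3 \le j < i$.
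    Let $\Lambda_i$ be the set of all $j$ arising in this way, and let $\Lambda$ be the union of the sets $\Lambda_i$.
    For $j \in \Lambda$ choose $b_j, b_j' \in V_j$ with $C_P(b_j) \cap C_P(b_j') = C_P(V_j)$, and put $\omega_j' = b_j$.
    For $j \notin \Lambda$ put $\omega_j' = \omega_j$.

    We start with $x = y$.
    For $i = 2, \dots, k$ in turn we multiply $x$ by an element of $N_{i-1}$ so that
    \begin{enumerate}[label=(\alph*)]
        \item $H_{2,i}(x)$ fixes $\omega_1', \dots, \omega_i'$;
        \item $H_{2,i}(x)$ centralizes $F^{(i)}$ if $i$ is exceptional;
        \item $H_{p,i}(x) N_i/N_i = O_p(G/N_i)$ for all $p \in \pi$.
    \end{enumerate}
    This will suffice.
    Indeed, (c) for $i = k$ is the assertion about $\pi$.
    By (a), the final group $P_2 \cap Q_2^x$ fixes $\omega_j$ for $j \notin \Lambda$, and by (b) it centralizes $V_j$ for $j \in \Lambda$.
    So it lies in $P_2 \cap Q_2^y$ by \eqref{eq:targets}.
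    In describing step $i$ we work modulo $N_i$ and write $H_p = H_{p,i-1}(x)$.

    For $i = 2$, write $N_1/R = \prod_{j \in J} T_j$ with the $T_j$ simple.
    For each $p$ the coset space in Lemma~\ref{fibre} is the product of the corresponding spaces for the $T_j$, and $H_p$ permutes the factors.
    The stabilizer of $j$ in $H_p$ induces a subgroup of some $\hat P_p \in \Syl_p(\Aut T_j)$ with $\hat P_p \cap T_j = P_p \cap T_j$.
    Take for $m_p$ the $j$th coordinate of the element provided by Lemma~\ref{fibre}.

    Choose the elements $x_j \in T_j$ independently, as follows.
    If $|T_j| > C$ use Lemma~\ref{simple}, prescribing in case (II) the $j$th coordinate of $\omega_2$ as the $2$-position.
    If $|T_j| \le C$, choose $x_j$ uniformly among the elements with that $2$-position, of which there are at least four.
    In this last case every $p \in \pi$ exceeds $C$, so $\hat P_p = 1$.
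    Colour $j$ by the $H_p$-orbit of the $p$-position of $x_j$.
    Now apply Lemma~\ref{local} to the factors of each isomorphism type, with the primes in $\pi$, and with the prime $2$ as well in case (I).

    We obtain $(x_j) \in N_1/R$ with the following properties.
    For $p \in \pi$, the new intersection normalizes each $T_j$ and then centralizes it, so it is trivial in $G/R$.
    For $p = 2$, the new intersection centralizes the factors of type (I), and it fixes the projection of $\omega_2$ to the remaining factors.
    Thus (a) and (c) hold for $i = 2$.

    Now let $i \ge 3$, and let $V = V_i$ have characteristic $q$.
    By Lemma~\ref{fibre} there are vectors $t_p$ such that multiplying $x$ by $v \in V$ replaces $H_p$ by $C_{H_p}(v + t_p)$ for $p \ne q$, while $H_q$ is unchanged.
    If $q \in \pi$ then (c) for $q$ is automatic.
    For $p \in \pi \sm \{q\}$, the group $H_p V$ is normal by (c) at the previous step, and $H_p$ acts on $V$ as the Sylow $p$-subgroup $F_p$ of $F = F^{(i)}$.
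    Moreover $C_{H_p}(V) = O_p(H_pV)$ is normal in $G/N_i$.
    Hence (c) holds as soon as $C_{F_p}(v + t_p) = 1$ for all these $p$.

    If $q = 2$ then (c) is all we need.
    Property $(*)_p$ passes from $R/N_i$ to its normal subgroup $H_pV$, which means that $F_p$ has a regular orbit on $V$.
    By \cite[Proposition~2.3]{HLRS}, if every Sylow subgroup $F_p$ of a completely reducible nilpotent linear group has a regular orbit, then for any vectors $t_p$ there is $v$ with $C_{F_p}(v + t_p) = 1$ for all $p$.
    This is the required vector.

    If $q$ is odd, translate so that $t_2 = 0$.
    Let $S$ be the image of $H_2$ in $\GL(V)$ and let $\omega = \omega_i'$.
    By Clifford's theorem Lemma~\ref{linear} applies, and any admissible vector gives (a) and (c).
    If $i$ is not exceptional we are done by Lemma~\ref{linear}(1).
    If it is exceptional then, by Maschke's theorem, $F$ is isomorphic as an $H_2$-module to a direct sum of modules $V_j$ with $j \in \Lambda_i$.
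    By (a), $H_2$ already fixes every such $b_j$.
    So the element $b \in F$ with components $b_j'$ satisfies $C_S(b) = C_S(F)$, and Lemma~\ref{linear}(2) gives (a), (b), and (c).
\end{proof}

\begin{remark}
    \label{rem}
    Suppose $G$ satisfies the hypotheses of Corollary~\ref{cor}(2) and has $(*)_2$, and let $A, B \le G$ be nilpotent.
    Embedding their Sylow subgroups in Sylow subgroups of $G$, Theorem~\ref{thm} gives $x$ with $A \cap B^x \le F(G)$.
    For simple $G$ this is the strong form of Vdovin's conjecture proved in \cite{BH}.

    Two restrictions separate Corollary~\ref{cor} from the full conjecture.
    The first is the finite list of simple groups excluded from the socle of $G/R$; we have not computed $C$.
    The second is hypothesis (1) of Theorem~\ref{thm} at the Mersenne primes.
    It ensures that the groups of odd order acting on each chief factor are normalized by the $2$-group $S$, and our proof of Lemma~\ref{key-lemma} depends on this.
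\end{remark}

\begin{thebibliography}{HLRS26}

\bibitem[AS16]{AS}
N.~Alon and J.~H. Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

\bibitem[Bro63]{Bro}
J.~S. Brodkey, \emph{A note on finite groups with an abelian Sylow group}, Proc. Amer. Math. Soc. \textbf{14} (1963), 132--133.

\bibitem[BH25a]{BH}
T.~C. Burness and H.~Y. Huang, \emph{On the intersections of nilpotent subgroups in simple groups}, arXiv:2508.03479.

\bibitem[BH25b]{BH2}
T.~C. Burness and H.~Y. Huang, \emph{On the intersections of Sylow subgroups in almost simple groups}, arXiv:2506.19745.

\bibitem[DGG$^+$25]{7AP}
P.~Diaconis, E.~Giannelli, R.~M. Guralnick, S.~Law, G.~Navarro, B.~Sambale, and H.~Spink, \emph{On the number and sizes of double cosets of Sylow subgroups of the symmetric group}, arXiv:2504.01149.

\bibitem[Dol00]{Dol}
S.~Dolfi, \emph{Orbits of permutation groups on the power set}, Arch. Math. (Basel) \textbf{75} (2000), 321--327.

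\bibitem[Ebe25]{Eb}
S.~Eberhard, \emph{Intersections of Sylow $2$-subgroups in symmetric groups}, arXiv:2506.11609.

\bibitem[Gor80]{Gor}
D.~Gorenstein, \emph{Finite groups}, 2nd ed., Chelsea, 1980.

\bibitem[GLS98]{GLS}
D.~Gorenstein, R.~Lyons, and R.~Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem[HP16]{HP}
Z.~Halasi and K.~Podoski, \emph{Every coprime linear group admits a base of size two}, Trans. Amer. Math. Soc. \textbf{368} (2016), 5857--5887.

\bibitem[Hal67]{Hall}
M.~Hall, Jr., \emph{On the number of Sylow subgroups in a finite group}, J. Algebra \textbf{7} (1967), 363--371.

\bibitem[HLRS26]{HLRS}
H.~Y. Huang, F.~Lisi, A.~Rizzoli, and L.~Sabatini, \emph{Sylow synchronization in finite groups: the good case}, arXiv:2609.28403.

\bibitem[It\^o58]{Ito}
N.~It\^o, \emph{\"Uber den kleinsten $p$-Durchschnitt aufl\"osbarer Gruppen}, Arch. Math. (Basel) \textbf{9} (1958), 27--32.

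\bibitem[LSh99]{LSh}
M.~W. Liebeck and A.~Shalev, \emph{Simple groups, permutation groups, and probability}, J. Amer. Math. Soc. \textbf{12} (1999), 497--520.

\bibitem[LS25]{LS}
F.~Lisi and L.~Sabatini, \emph{Sylow subgroups for distinct primes and intersection of nilpotent subgroups}, arXiv:2505.21222.

\bibitem[Pas66]{Pas}
D.~S. Passman, \emph{Groups with normal solvable Hall $p'$-subgroups}, Trans. Amer. Math. Soc. \textbf{123} (1966), 99--111.

\end{thebibliography}

\end{document}
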